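\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\prob}{\boldsymbol{P}}
\newcommand{\expect}{\boldsymbol{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Sharp Density Estimates for Particle Systems of Dyson Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $d$ ordered particles with logarithmic repulsion of arbitrary strengths, a Lipschitz drift and any constant invertible diffusion matrix. We prove two-sided Gaussian estimates for the density in which each face of the Weyl chamber carries one exponent. The exponents give necessary and sufficient conditions for continuity and H\"older regularity of the density, for finiteness of inverse moments, and for absence of collisions. In particular, the inverse moment of order greater than $6d$ in the continuity theorem of Naganuma and Taguchi can be replaced by the one of order $d-1$. For every $d\geq3$ this order is optimal, even among non-colliding systems.
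\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}

If the coefficients of a stochastic differential equation (SDE) are singular only on the boundary of the state space, then regularity of the density in the interior is a local question, and it is well understood (see \cite{DM11}). The behavior at the boundary is more delicate. We study it for the system
\begin{align}\label{eq_system}
dX_i(t)=\bigg\{\sum_{k;k\neq i}\frac{\alpha_{ik}}{X_i(t)-X_k(t)}+b_i(X(t))\bigg\}\,dt+\sum_{k=1}^d\sigma_{ik}\,dW_k(t)
\end{align}
in the Weyl chamber $\Delta_d=\{x\in\R^d;x_1<\dots<x_d\}$. Dyson Brownian motion and hyperbolic particle systems are examples. Two lines of work bear on the question.

The first is analytic and uses symmetry. For $\sigma=I$ and $b=0$, the measure $\prod_{i<j}(x_j-x_i)^{2\alpha_{ij}}dx$ is reversible, and Gaussian bounds relative to such weights belong to the theory of Dirichlet forms \cite{Stu96}. If the $\alpha_{ij}$ are also equal, then $X$ is a radial Dunkl process. Its density has an explicit representation \cite{Ros98}, and Graczyk and Sawyer \cite{GS23} gave estimates that are sharp even in the Gaussian constant. See also \cite{BKM26} for attractive interactions, and \cite{GNW25} for the existence of a density for Dyson Brownian motion with collisions. For general $\sigma$, the repulsion is oblique in the metric of the noise, and no explicit invariant density is available.

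The second line is probabilistic and allows any invertible $\sigma$. Using Malliavin calculus, Naganuma and Taguchi \cite[Theorem~1.2]{NaT20} proved that $X(t)$ has a continuous density on $\R^d$ if $b$ is smooth with bounded derivatives, the particles never collide, and
\begin{align}\label{eq_moment}
\max_{i\neq j}\sup_{0\leq t\leq T}\expect[|X_i(t)-X_j(t)|^{-q}]<\infty
\end{align}
for some $q>6d$. For $\alpha_{ij}=\alpha$ and a restricted class of $b$, they verified these hypotheses when $\sigma=I$ and $\alpha>6d+1/2$, and for general $\sigma$ when $\alpha$ is of order $d^2$. Condition \eqref{eq_moment} has been studied further in \cite{NgT20,DN25,DNT24}. Under a one-sided condition on $b$, Do, Ngo and Taguchi \cite[Theorem~2.7]{DNT24} obtain it for $q<2\alpha/\bar\sigma^2-1$. Here $\bar\sigma$ is the operator norm of $\sigma$ if $\sigma$ is diagonal, and the Frobenius norm otherwise. Together with \cite{NaT20}, this gives a continuous density for $\alpha>(3d+1/2)\bar\sigma^2$. Collisions are studied in \cite{CL97,Lep15,AHM25}, among others.

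In this paper we determine the order of magnitude of the density at every point of $\Delta_d$, for all values of the parameters. This shows that $q=d-1$ suffices in \eqref{eq_moment}. One might hope to remove \eqref{eq_moment} altogether for non-colliding systems. We show that this is false for every $d\geq3$, and that no order below $d-1$ suffices.

Our main tool is Wang's Harnack inequality \cite{Wan97}, proved by the coupling method of \cite{ATW06,Wan11}; see \cite{Ouy09} for multivalued equations. It was used to bound symmetric heat kernels in \cite{GW01}. The idea of normalizing a non-symmetric kernel by a non-explicit invariant measure appears in Escauriaza's work \cite{Esc00} on non-divergence equations. Our exponents are analogues of the exponent of Varadhan and Williams \cite{VW85} for reflected Brownian motion in a wedge.

\subsection{Main Result}

Throughout, $d\geq2$, $\alpha_{ij}=\alpha_{ji}\geq0$, $\sigma$ is an invertible matrix, and $b\colon\R^d\to\R^d$ is Lipschitz with constant $M$. Set $N=\{1,\dots,d-1\}$, $v_i=e_{i+1}-e_i$, $g_i(x)=x_{i+1}-x_i$ and $g(x)=\min_{i\in N}g_i(x)$. For $S\subset N$, we define
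\begin{gather*}
D_S=\{x;g_i(x)\geq0\text{ for }i\in S\},\qquad E_S=\{x;g_i(x)=0\text{ for }i\in S\},\\
\cP_S=\{(i,j);i<j,\ \{i,\dots,j-1\}\subset S\},\\
a^S(x)=\sum_{(i,j)\in\cP_S}\alpha_{ij}\frac{e_j-e_i}{x_j-x_i},\qquad A_S=\sum_{(i,j)\in\cP_S}\alpha_{ij}.
\end{gather*}
Terms with $\alpha_{ij}=0$ are omitted from $a^S$. By SDE$(S,b)$ we mean the equation
\begin{align}\label{eq_SDE}
\left\{\begin{aligned}
X(t)&=x+\sigma W(t)+\int_0^tb(X(s))\,ds+K(t),\\
K(t)&=\int_0^ta^S(X(s))\,ds+\sum_{i\in S}v_iL_i(t).
\end{aligned}\right.
\end{align}
Here $X$ is continuous with values in $D_S$, and each term of $a^S(X)$ is locally integrable in time. Each $L_i$ is continuous and non-decreasing, starts at $0$, and increases only when $g_i(X)=0$.

This equation has a unique strong solution for every $x\in D_S$ (Proposition~\ref{prop_exist}). The system \eqref{eq_system} is understood as SDE$(N,b)$ on $D=D_N=\overline{\Delta_d}$. The terms $L_i$ vanish if there is no collision, and also if all $\alpha_{i,i+1}$ are positive.

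Let $X^S$ solve SDE$(S,0)$ with $x=0$. It describes the system near the face on which exactly the gaps in $S$ are closed. We will show that the limit
\begin{align*}
\theta_S=\lim_{r\downarrow0}\frac{\log\prob(|X^S(1)|\leq r)}{\log r}-d
\end{align*}
exists and is finite. It depends only on $(\alpha_{ij})$ and $\sigma\sigma^\top$, and $\theta_\emptyset=0$. We set
\begin{gather*}
\delta_S=\theta_S+|S|,\qquad\theta_*=\min_{S\neq\emptyset}\theta_S,\qquad\delta_*=\min_{S\neq\emptyset}\delta_S,\\
H_t(y)=\exp\bigg(-\int_0^{\sqrt t}\theta_{S(y,r)}\frac{dr}{r}\bigg),\qquad S(y,r)=\{i\in N;g_i(y)<r\}.
\end{gather*}
Our main theorem requires no further assumption.

\begin{theorem}\label{thm_main}
Let $x\in D$ and $0<t\leq T$. The solution $X(t)$ of SDE$(N,b)$ has a density $p(t,x,\cdot)$. It is continuous in $\Delta_d$, and smooth there if $b$ is smooth. For $y\in\Delta_d$,
\begin{align*}
\frac{H_t(y)}{Ct^{d/2}}e^{-Ct|b(x)|^2-C|x-y|^2/t}
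\leq p(t,x,y)\leq
\frac{CH_t(y)}{t^{d/2}}e^{Ct|b(x)|^2-|x-y|^2/(Ct)},
\end{align*}
where $C$ depends only on $d$, $(\alpha_{ij})$, $\sigma$ and $MT$.
\end{theorem}

We put $p(t,x,\cdot)=0$ outside $\Delta_d$.

\begin{theorem}\label{thm_iff}
Let $x\in D$, $0<t\leq T$ and $p=p(t,x,\cdot)$.
\begin{enumerate}
\item The function $p$ is bounded if and only if $\theta_*\geq0$. The law of $X(t)$ has a continuous density on $\R^d$ if and only if $\theta_*>0$.
\item Let $b$ be smooth, $k\geq0$ an integer and $0<\gamma\leq1$. Then $p\in C^k(\R^d)$ if and only if $k<\theta_*$, and $p\in C^{k,\gamma}_{\mathrm{loc}}(\R^d)$ if and only if $k+\gamma\leq\theta_*$. In particular, $p$ is never $C^\infty$ on $\R^d$.
\item If $0<q<\delta_*$ and $x\in\Delta_d$, then \eqref{eq_moment} holds. If $q\geq\delta_*$, then $\expect[g(X(t))^{-q}]=\infty$.
\item Let $x\in\Delta_d$. Then $\prob(X(s)\in\Delta_d\text{ for all }s\leq T)=1$ if and only if $\delta_*\geq2$.
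\end{enumerate}
\end{theorem}

The following corollary strengthens \cite[Theorem~1.2]{NaT20}. It also settles the question of higher regularity mentioned after that theorem.

\begin{corollary}\label{cor_moment}
Suppose that $\expect[g(X(t))^{-(d-1)}]<\infty$ for one $t>0$ and one starting point. Then $p(t,x,\cdot)$ is continuous on $\R^d$ for all $t>0$ and $x\in D$. If $b$ is smooth and the moment of order $d-1+k$ is finite, then $p(t,x,\cdot)\in C^k(\R^d)$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm_iff}~(3) gives $\delta_S>d-1+k\geq|S|+k$ for all $S\neq\emptyset$, with $k=0$ in the first case. Thus $\theta_*>k$.
\end{proof}

These orders cannot be lowered, even for the drift of Dyson Brownian motion.

\begin{theorem}\label{thm_example}
Let $d\geq3$, $\alpha_{ij}=1/2$ and $\delta\geq2$. There is an invertible $\sigma$ such that $\delta_N=\delta<\delta_S$ for every non-empty $S\neq N$. Started in $\Delta_d$, this system is non-colliding and satisfies \eqref{eq_moment} for all $q<\delta$, while $\theta_*=\delta-(d-1)$. In particular:
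\begin{enumerate}
\item for $\delta=d-1$, the law of $X(t)$ has no continuous density;
\item for $\delta=d-1+k$ and smooth $b$, the density is not $C^k$;
\item for $d\geq4$ and $2\leq\delta<d-1$, the density is unbounded.
\end{enumerate}
\end{theorem}

For $d=2$, on the other hand, absence of collisions means $\theta_*\geq1$, so continuity is automatic.

Next we give explicit bounds. Let $\Pi_S$ be the orthogonal projection onto $E_S^\perp$. Let $\lambda_S^-$ and $\lambda_S^+$ be the minimum and maximum of $|\sigma^\top z|^2$ over unit vectors $z\in E_S^\perp$.

\begin{theorem}\label{thm_bounds}
For every non-empty $S\subset N$,
\begin{align*}
1+\frac{2A_S}{\lambda_S^+}\leq\frac{2A_S+|\Pi_S\sigma|^2}{\lambda_S^+}\leq\delta_S\leq\frac{2A_S+|\Pi_S\sigma|^2}{\lambda_S^-}.
\end{align*}
\end{theorem}

\begin{corollary}\label{cor_explicit}
Set $\kappa=2\min_i\alpha_{i,i+1}/\|\sigma\|^2$, where $\|\sigma\|$ is the operator norm.
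\begin{enumerate}
\item If $\kappa\geq1$, then $\theta_*\geq\kappa$ and $\delta_*\geq1+\kappa$. Hence the density is continuous on $\R^d$, and particles started in $\Delta_d$ never collide.
\item If $\sigma=I$, then $\theta_*=\kappa$, $\delta_*=1+\kappa$ and
\begin{align*}
H_t(y)\asymp\prod_{i<j}\Big(1\wedge\frac{y_j-y_i}{\sqrt t}\Big)^{2\alpha_{ij}}.
\end{align*}
Hence the density is continuous on $\R^d$ if and only if all $\alpha_{i,i+1}$ are positive.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm_bounds} gives $\delta_S\geq1+\kappa|S|$, which implies (1). For $\sigma=I$ it gives $\theta_S=2A_S$. To compute $H_t$, note that $(i,j)\in\cP_{S(y,r)}$ exactly when $r>\max_{i\leq k<j}g_k(y)$, and this maximum is comparable to $y_j-y_i$.
\end{proof}

Thus the conditions on $\alpha$ recalled above can be replaced by $\alpha\geq\|\sigma\|^2/2$, in every dimension and for every Lipschitz $b$. Hyperbolic systems are included, because $\coth\xi-1/\xi$ is smooth and Lipschitz. We do not obtain a closed formula for $\theta_S$ for general $\sigma$, and we do not optimize the Gaussian constants.

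\subsection{Notation and Structure}

We write $|\cdot|$ for the Euclidean norm, the Frobenius norm and cardinality. The closed ball is $B(y,r)$, and $\Sigma=\sigma\sigma^\top$. The transition kernel of SDE$(S,b)$ is $P_t^{S,b}$. A constant is \emph{structural} if it depends only on $d$ and on upper bounds for $A_N$, $|\sigma|$ and $|\sigma^{-1}|$. In Sections~\ref{sec_prelim} and~\ref{sec_gauss}, the positive constants $c$, $C$ and those implicit in $\asymp$ are structural unless stated otherwise. Later they may depend on all fixed data.

Section~\ref{sec_prelim} constructs the solution and proves the Harnack inequality. Sections~\ref{sec_gauss} and~\ref{sec_iff} prove Theorems~\ref{thm_main} and~\ref{thm_iff}. Section~\ref{sec_exponents} proves Theorems~\ref{thm_bounds} and~\ref{thm_example}. Appendix~\ref{app} contains the facts we need about zeros of Hermite polynomials.

\section{Preliminaries}\label{sec_prelim}

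\subsection{Remarks on the Drift Coefficient}

Fix $S\subset N$, and let $w$ be a continuous path with $w(0)\in D_S$. We call $X=w+K$ a \emph{constrained path} of $w$ if $X$ and $K$ satisfy the second line of \eqref{eq_SDE} and the conditions following it.

\begin{lemma}\label{lem_monotone}
For two constrained paths $X=w+K$, $X'=w'+K'$ and $z\in D_S$, we have, as measures in time,
\begin{align*}
\langle X-X',dK-dK'\rangle\leq0,\qquad\langle X,dK\rangle=A_S\,ds,\qquad\langle z,dK\rangle\geq0.
\end{align*}
\end{lemma}
\begin{proof}
For the first inequality, use $(\xi-\xi')(1/\xi-1/\xi')\leq0$ for each pair of particles, together with $\langle X-X',v_i\rangle\,dL_i=-g_i(X')\,dL_i\leq0$ and its counterpart for $L_i'$. The other assertions are immediate from the definition.
\end{proof}

In particular, if $w'=w+\int_0^\cdot\zeta\,ds$, then
\begin{align}\label{eq_contraction}
|X(t)-X'(t)|\leq\int_0^t|\zeta(s)|\,ds.
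\end{align}

\subsection{Approximating Equations}

The next proposition is essentially contained in the work of C\'epa and L\'epingle \cite{Cep98,CL97}. We include a proof for general $(\alpha_{ij})$ and $\sigma$. The local time argument is theirs.

\begin{proposition}\label{prop_exist}
\begin{enumerate}
\item Every $w$ has a unique constrained path, which is a measurable and non-anticipating function of $w$. The same holds after adding a continuous drift $b(s,X(s))$ that is Lipschitz in space, locally uniformly in time. In particular, SDE$(S,b)$ has a unique strong solution, which is a strong Markov process.
\item This solution spends zero time in $\partial D_S$. If $\alpha_{i,i+1}>0$ for all $i\in S$, then all $L_i$ vanish.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Uniqueness follows from \eqref{eq_contraction}. The same estimate lets us add a Lipschitz drift by Picard iteration, once existence without it is known.

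Tanaka \cite{Tan79} proved that the Skorokhod problem with normal reflection in a convex domain has a unique solution for every continuous path, depending continuously on the path. This is the case $a^S=0$. By Picard iteration, for $0<\eta\leq1$ we can therefore solve
\begin{gather*}
X^\eta=w+\sum_{(i,j)\in\cP_S}(e_j-e_i)R^\eta_{ij},\qquad
dR_{ij}^\eta=\frac{\alpha_{ij}\,ds}{X_j^\eta-X_i^\eta+\eta}+\one_{\{j=i+1\}}\,dL_i^\eta.
\end{gather*}
With $\iota=(1,2,\dots,d)^\top$, we have $\sum R_{ij}^\eta\leq\sum(j-i)R_{ij}^\eta=\langle\iota,X^\eta-w\rangle$. For $\xi,\xi'\geq0$,
\begin{align*}
(\xi-\xi')\Big(\frac1{\xi+\eta}-\frac1{\xi'+\eta'}\Big)\leq(\eta\vee\eta')\Big(\frac1{\xi+\eta}+\frac1{\xi'+\eta'}\Big).
\end{align*}
Hence $|X^\eta-X^{\eta'}|^2\leq2(\eta\vee\eta')\langle\iota,X^\eta+X^{\eta'}-2w\rangle$. Taking $\eta'=1$ shows that $X^\eta$ is locally bounded uniformly in $\eta$. The same inequality then shows that $X^\eta$ converges locally uniformly to some $X$ as $\eta\downarrow0$.

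Along a subsequence, the measures $dR_{ij}^\eta$ converge vaguely to $dR_{ij}$. The limits have no atoms, since $\sum(j-i)R_{ij}=\langle\iota,X-w\rangle$ is continuous. Fatou's lemma gives the required integrability, and $dR_{ij}=\alpha_{ij}\,ds/(X_j-X_i)$ on the open set $\{X_j>X_i\}$. The rest of $dR_{ij}$ is carried by the times when $g_i(X)=\dots=g_{j-1}(X)=0$. Since $e_j-e_i=v_i+\dots+v_{j-1}$, it can be assigned to $L_i,\dots,L_{j-1}$. The strong Markov property follows from uniqueness and the same property of $W$.

(2) The semimartingale $g_i(X)$ has quadratic variation $|\sigma^\top v_i|^2t$. By the occupation formula \cite[Chapter~VI]{RY99}, it spends zero time at $0$. If $\alpha_{i,i+1}>0$, then $\int_0^tds/g_i(X)<\infty$. Since local time is right-continuous in the level, the local time of $g_i(X)$ at $0$ vanishes. Tanaka's formula then gives $\one_{\{g_i(X)=0\}}\langle v_i,\sum_kv_k\,dL_k\rangle=0$.

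Let $l_k$ be the density of $dL_k$ with respect to $\sum_jdL_j$. Then $l_i\langle v_i,\sum_kl_kv_k\rangle=0$ for each $i\in S$. Summing over $i$ gives $\sum_kl_kv_k=0$, so all $l_k$ vanish.
\end{proof}

\subsection{Displacement and Harnack Inequality}

\begin{lemma}\label{lem_tail}
Let $X$ solve SDE$(S,b)$ from $x$, and let $t>0$. There is a random variable $U\geq0$ with $\expect[e^{cU^2/t}]\leq C$ such that
\begin{align*}
\sup_{s\leq t}|X(s)-x|\leq e^{Mt}(U+t|b(x)|).
\end{align*}
\end{lemma}
\begin{proof}
Let $X^0$ solve SDE$(S,0)$ with the same $x$ and $W$, and set $U=\sup_{s\leq t}|X^0(s)-x|$. Lemma~\ref{lem_monotone} gives $\langle X^0-x,dK^0\rangle\leq A_S\,ds$. By It\^o's formula,
\begin{align*}
\exp\bigg(\frac{|X^0(s)-x|^2}{t+2|\sigma|^2s}-(2A_S+|\sigma|^2)\frac st\bigg)
\end{align*}
is a supermartingale. The maximal inequality gives $\prob(U\geq\xi)\leq Ce^{-c\xi^2/t}$. The bound for $X$ follows from \eqref{eq_contraction} with $\zeta=b(X)$ and Gronwall's inequality.
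\end{proof}

\begin{lemma}\label{lem_harnack}
For bounded Borel $f\geq0$ and $x,x'\in D_S$,
\begin{align*}
(P_t^{S,b}f(x))^2\leq P_t^{S,b}(f^2)(x')\exp\big(C(1+Mt)^2|x-x'|^2/t\big).
\end{align*}
\end{lemma}
\begin{proof}
Let $X'$ be the solution from $x'$. On $[0,t)$, let $Y$ be the solution from $x$ with the additional drift $\zeta(s)=(M+(t-s)^{-1})(X'(s)-Y(s))$. Lemma~\ref{lem_monotone} gives $|X'(s)-Y(s)|\leq|x-x'|(t-s)/t$, so $|\zeta|\leq(1+Mt)|x-x'|/t$.

Thus the solution from $x$ driven by $\tilde W=W+\int_0^\cdot\sigma^{-1}\zeta\,ds$ equals $X'(t)$ at time $t$. Let $Z$ be the Girsanov density that makes $\tilde W$ a Brownian motion. Then $P_t^{S,b}f(x)=\expect[Zf(X'(t))]$ and $\expect[Z^2]\leq\exp(C(1+Mt)^2|x-x'|^2/t)$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

\section{Gaussian Estimates for the Particle Systems}\label{sec_gauss}

\subsection{Invariant Measures}

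The kernel $P_t^{S,0}$ is invariant under Brownian scaling and under translation by $E_S$. We set $\mu_S(r)=P_1^{S,0}(0,B(0,r))$.

\begin{lemma}\label{lem_invariant}
The semigroup $P^{S,0}$ has an invariant Radon measure $m_S$ on $D_S$ such that $V_S(y,r)=m_S(B(y,r))$ satisfies $0<V_S(y,2r)\leq CV_S(y,r)$ for all $y\in D_S$ and $r>0$.
\end{lemma}
\begin{proof}
Write $P=P^{S,0}$ and $\mu=\mu_S$. By Lemma~\ref{lem_tail}, there is a structural $c_1>0$ with $P_{c_1r^2}(y,B(y,r))\geq1/2$. Lemma~\ref{lem_harnack} then gives
\begin{align}\label{eq_smallball}
P_{c_1r^2}(x,B(y,r))\geq c\qquad\text{for }x,y\in D_S,\ |x-y|\leq2r.
\end{align}
If $c_1r^2<1$, then \eqref{eq_smallball} and scaling give $\mu(r)\geq cP_{1-c_1r^2}(0,B(0,2r))\geq c\mu(2r)$. Otherwise $\mu(r)\geq1/2$. Hence $0<\mu(2r)\leq C\mu(r)$ for all $r>0$.

The measures $m^n=P_n(0,\cdot)/P_n(0,B(0,1))$ therefore satisfy $m^n(B(0,R))\leq CR^C$ for $R\geq1$. Let $m_S$ be a vague subsequential limit; then $m_S(B(0,1))\geq1$. For continuous $f$ with compact support, scaling gives
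\begin{align*}
\int P_sf\,dm^n=\int f(\sqrt{1+s/n}\,x)\,m^n(dx).
\end{align*}
The function $P_sf$ is continuous by Lemma~\ref{lem_monotone} and has Gaussian decay by Lemma~\ref{lem_tail}. So we may pass to the limit, and $m_S$ is invariant. Integrating \eqref{eq_smallball} over $x\in B(y,2r)$ against $m_S$ gives the doubling property. Positivity follows because $m_S\neq0$.
\end{proof}

We use the usual consequences of doubling. There is a structural $\nu$ such that $V_S(y,R)\leq C(R/r)^\nu V_S(y,r)$ for $r\leq R$. Moreover, $\int e^{-\gamma|x-y|^2/t}\,m_S(dx)\leq C_\gamma V_S(y,\sqrt t)$ for every $\gamma>0$.

\subsection{Comparison near a Face}

The next proposition is the core of the paper. It estimates one system in terms of the invariant measure of another, on the scales where the two are close.

\begin{proposition}\label{prop_key}
There is a structural $c_0>0$ with the following property. Let $S\subset S'\subset N$, $y\in D_{S'}$ and $\ell>0$ satisfy
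\begin{align*}
g_i(y)\geq\ell\ \ (i\in S'\setminus S),\qquad|b(y)|\leq\ell^{-1},\qquad M\leq\ell^{-2}.
\end{align*}
Then, for $x\in D_{S'}$ and $0<\epsilon^2\leq t\leq c_0\ell^2$,
\begin{align*}
c\,\frac{V_S(y,\epsilon)}{V_S(y,\sqrt t)}e^{-C|x-y|^2/t}\leq P_t^{S',b}(x,B(y,\epsilon))\leq C\,\frac{V_S(y,\epsilon)}{V_S(y,\sqrt t)}e^{-c|x-y|^2/t}.
\end{align*}
\end{proposition}
\begin{proof}
Write $P=P^{S,0}$, $P'=P^{S',b}$, $m=m_S$ and $V=V_S$. We extend $P_t'f$ by zero to $D_S\setminus D_{S'}$. All times are at most $\ell^2/60$, and $c_0\leq1/60$ is chosen at the end of Step~3.

\emph{Step 1: Gaussian weights.} Let $X'$ solve SDE$(S',b)$ from $x$. Since $t|b(x)|\leq\sqrt t+|x-y|/60$, Lemma~\ref{lem_tail} gives
\begin{align}\label{eq_disp}
\sup_{s\leq t}|X'(s)-x|\leq3(U+\sqrt t)+|x-y|/20.
\end{align}
Hence $|X'(t)-y|^2\geq\frac34|x-y|^2-C(U^2+t)$. The same holds for SDE$(S,0)$. So, for a small structural $\gamma>0$, the function $G_t=\exp(-\gamma|\cdot-y|^2/t)$ satisfies
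\begin{align}\label{eq_weight}
P_t'G_t\leq CG_{2t}^{3/2},\qquad P_tG_t\leq CG_{2t}^{3/2}.
\end{align}

\emph{Step 2: closeness of the kernels.} We claim that, for Borel $0\leq f\leq1$ and $x\in D_S$,
\begin{align}\label{eq_TV}
|P_t'f(x)-P_tf(x)|\leq C(\sqrt t+|x-y|)/\ell.
\end{align}
We may assume $|x-y|\leq\ell/8$. On $B(y,\ell/4)\cap D_S$, the gaps in $S'\setminus S$ are at least $\ell/2$. So this set lies in $D_{S'}$, and $\zeta=a^{S'}-a^S+b$ is bounded by $C/\ell$ on it.

Let $\tau$ be the exit time of $X'$ from $B(y,\ell/4)$. Up to time $\tau$, $X'$ coincides with the solution of SDE$(S,0)$ driven by $W+\int_0^{\cdot\wedge\tau}\sigma^{-1}\zeta(X')\,ds$. If $Z$ is the corresponding Girsanov density at time $t$, then the left side of \eqref{eq_TV} is at most $\prob(\tau\leq t)+\expect[|Z-1|]$. The first term is at most $C\sqrt t/\ell$, by \eqref{eq_disp} and Markov's inequality. So is the second, because $\expect[Z^2]\leq e^{Ct/\ell^2}$.

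\emph{Step 3: upper bound.} Choose $n\geq1$ such that $t_0=t/(2^n-1)$ lies in $[\epsilon^2,3\epsilon^2)$. Set $t_k=2^kt_0$ and $V_k=V(y,\sqrt{t_k})$. Note that $t_{n-1}\leq t<t_n\leq2t$. Define
\begin{gather*}
u_0=\frac{\one_{B(y,\epsilon)}}{V(y,\epsilon)},\qquad u_{k+1}=P_{t_k}'u_k,\qquad
\Phi_k=V_k\sup_{D_S}\frac{u_k}{G_{t_k}},\qquad I_k=\int u_k\,dm.
\end{gather*}
Then $u_n=P_t'(\cdot,B(y,\epsilon))/V(y,\epsilon)$, $\Phi_0\leq C$ and $I_0=1$. Let $0\leq k<n$. By \eqref{eq_weight},
\begin{align}\label{eq_off}
u_{k+1}+P_{t_k}u_k\leq C\Phi_kV_k^{-1}G_{t_{k+1}}^{3/2}.
\end{align}
We bound $|u_{k+1}-P_{t_k}u_k|$ by the geometric mean of the bounds given by \eqref{eq_TV} and \eqref{eq_off}, and integrate against $m$. Since $m$ is invariant for $P$, this gives
\begin{align}\label{eq_mass}
|I_{k+1}-I_k|\leq C\Phi_k(t_k/\ell^2)^{1/4}.
\end{align}
Next, Lemma~\ref{lem_harnack} and $u_k^2\leq\Phi_kV_k^{-1}u_k$ give
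\begin{align}\label{eq_twopoint}
u_{k+1}(x)^2\leq\Phi_kV_k^{-1}u_{k+1}(x')\,e^{C|x-x'|^2/t_k}\qquad(x,x'\in D_{S'}).
\end{align}
We average against $m$ over $x'\in B(y,\sqrt{t_k})\cap D_S\subset D_{S'}$ and obtain
\begin{align}\label{eq_on}
u_{k+1}(x)^2\leq C\Phi_kI_{k+1}V_k^{-2}e^{C|x-y|^2/t_k}.
\end{align}
Multiply \eqref{eq_off} to the power $1-2\eta$ by \eqref{eq_on} to the power $\eta$. For a small structural $\eta>0$, the product of the exponential factors is at most $G_{t_{k+1}}$. Therefore
\begin{align}\label{eq_recursion}
\Phi_{k+1}\leq C_1\Phi_k^{1-\eta}I_{k+1}^\eta
\end{align}
with a structural $C_1$.

Fix a structural $\Phi\geq\max\{\Phi_0,2C_1^{1/\eta}\}$. Suppose that $\Phi_j\leq\Phi$ for all $j\leq k$. Summing \eqref{eq_mass} gives $|I_{k+1}-1|\leq C\Phi c_0^{1/4}$, and we choose $c_0$ so that this is at most $1/2$. Then \eqref{eq_recursion} gives $\Phi_{k+1}\leq\Phi$. By induction, $\Phi_k\leq\Phi$ and $I_k\geq1/2$ for all $k\leq n$. The case $k=n$ is the upper bound.

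\emph{Step 4: lower bound.} By the upper bound and doubling, there is a structural $R$ such that the integral of $u_n$ outside $B(y,R\sqrt t)$ is at most $1/4$. Since $I_n\geq1/2$, some $x'\in B(y,R\sqrt t)\cap D_{S'}$ satisfies $u_n(x')\geq c/V_n$. Now use \eqref{eq_twopoint} with $k=n-1$ and with $x$ and $x'$ interchanged. It gives $u_n(x)\geq cV_n^{-1}e^{-C|x-y|^2/t}$.
\end{proof}

\subsection{The Exponents}

\begin{lemma}\label{lem_exponent}
The limit defining $\theta_S$ exists, $|\theta_S|\leq C$, and
\begin{align}\label{eq_power}
\mu_S(\epsilon/R)\asymp\frac{V_S(y,\epsilon)}{V_S(y,R)}\asymp\Big(\frac\epsilon R\Big)^{d+\theta_S}\qquad(y\in E_S,\ 0<\epsilon\leq R).
\end{align}
If $S\neq\emptyset$, then $\delta_S>0$ and
\begin{align}\label{eq_radial}
\prob(|\Pi_SX^S(t)|\leq r)\asymp r^{\delta_S}\qquad(0<r\leq1,\ 1\leq t\leq2).
\end{align}
\end{lemma}
\begin{proof}
For $S'=S$ and $b=0$, Proposition~\ref{prop_key} applies with any $\ell$. Taking $x=y$ and $t=R^2$, and using scaling and translation invariance, we obtain the first comparison in \eqref{eq_power}. The volume ratios are multiplicative, so $\mu_S(rs)\asymp\mu_S(r)\mu_S(s)$ for $r,s\leq1$.

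Thus $\phi(u)=\log\mu_S(e^{-u})$ is monotone, $\phi+C$ is subadditive, and $\phi-C$ is superadditive. By Fekete's lemma, $\phi(u)/u$ has a limit $-(d+\theta_S)$, and $|\phi(u)+(d+\theta_S)u|\leq C$. This proves \eqref{eq_power}. Doubling gives $|\theta_S|\leq C$.

For $y\in E_S$ and $1\leq t\leq2$, the probability $P_t^{S,0}(0,B(y,r))$ now lies between $cr^{d+\theta_S}e^{-C|y|^2}$ and $Cr^{d+\theta_S}e^{-c|y|^2}$. The space $E_S$ has dimension $d-|S|$, so summing over a grid of mesh comparable to $r$ gives \eqref{eq_radial}. Finally, $\delta_S>0$ because $X^S$ spends zero time in $E_S$.
\end{proof}

Set $J_t(y,\epsilon)=V_N(y,\epsilon)/V_N(y,\sqrt t)$.

\begin{lemma}\label{lem_volume}
For $y\in D$ and $0<\epsilon\leq\sqrt t$,
\begin{align*}
J_t(y,\epsilon)\asymp\Big(\frac{\epsilon}{\sqrt t}\Big)^d\exp\bigg(-\int_\epsilon^{\sqrt t}\theta_{S(y,r)}\frac{dr}r\bigg).
\end{align*}
\end{lemma}
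\begin{proof}
Cut $(\epsilon,\sqrt t)$ into at most $d$ intervals $(r_1,r_2)$ on which $S(y,r)$ is a constant set $S$. Then $g_i(y)\leq r_1$ for $i\in S$, and $g_i(y)\geq r_2$ for $i\notin S$. We claim that
\begin{align*}
\frac{V_N(y,r_1)}{V_N(y,r_2)}\asymp\frac{V_S(y,r_1)}{V_S(y,r_2)}\asymp\Big(\frac{r_1}{r_2}\Big)^{d+\theta_S}.
\end{align*}
If $r_1^2>c_0r_2^2$, this follows from doubling. Otherwise, we estimate $P^{N,0}_{c_0r_2^2}(y,B(y,r_1))$ by Proposition~\ref{prop_key} with $\ell=r_2$ in two ways, using the pairs $S\subset N$ and $N\subset N$. With doubling, this gives the first comparison. The second follows from \eqref{eq_power} and doubling, since $\dist(y,E_S)\leq Cr_1$. Multiplying over the intervals proves the lemma.
\end{proof}

\subsection{Estimates of the Density}

From now on $P=P^{N,b}$. In this subsection, constants may also depend on $MT$.

\begin{proposition}\label{prop_balls}
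For $x,y\in D$ and $0<\epsilon^2\leq t\leq T$,
\begin{align*}
c\,e^{-Ct|b(x)|^2-C|x-y|^2/t}\leq\frac{P_t(x,B(y,\epsilon))}{J_t(y,\epsilon)}\leq C\,e^{Ct|b(x)|^2-c|x-y|^2/t}.
\end{align*}
\end{proposition}
\begin{proof}
Let $\ell^{-2}=|b(y)|^2+M+1/t$. Let $n\geq1$ be the least integer with $s=t/(2n)\leq c_0\ell^2$. Then
\begin{align}\label{eq_n}
n\leq C(1+t|b(x)|^2+|x-y|^2/t),
\end{align}
and Proposition~\ref{prop_key} applies at time $s$ with $S=S'=N$.

If $\epsilon\leq\sqrt s$, that proposition, doubling and the Markov property give
\begin{align*}
P_t(x,B(y,\epsilon))\leq Cn^\nu J_t(y,\epsilon)\,\expect[e^{-c|X(t-s)-y|^2/t}].
\end{align*}
If $\epsilon>\sqrt s$, then $n^\nu J_t(y,\epsilon)\geq c$, and the same bound holds trivially with $X(t)$ in place of $X(t-s)$. By Lemma~\ref{lem_tail}, either expectation is at most $C\exp(Ct|b(x)|^2-c|x-y|^2/t)$. By \eqref{eq_n}, the factor $n^\nu$ is absorbed by changing the constants.

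For the lower bound, let $B=B(y,\sqrt s)$. For $z\in B\cap D$, Proposition~\ref{prop_key} gives $P_s(z,B)\geq c$ and $P_s(z,B(y,\epsilon))\geq cJ_t(y,\epsilon)$. Hence
\begin{align*}
P_{t/2}(y,B)\geq c^n,\qquad P_{t/2}(z,B(y,\epsilon))\geq c^nJ_t(y,\epsilon).
\end{align*}
By Lemma~\ref{lem_harnack}, the first inequality implies $P_{t/2}(x,B)\geq c^{2n}e^{-C|x-y|^2/t}$. The Markov property at time $t/2$ and \eqref{eq_n} finish the proof.
\end{proof}

We need the standard interior estimate for parabolic equations \cite[Chapters~III and~IV]{LSU68}. Let $u$ be a bounded distributional solution of
\begin{align}\label{eq_FP}
\partial_tu=\tfrac12\tr(\Sigma\nabla^2u)-\operatorname{div}(fu)
\end{align}
in $(-1,1)\times\{|y|<1\}$, where $f=f(y)$ is bounded. Then $u$ has a continuous version. If $f$ is smooth, so is $u$, and $|\nabla^ku(0,0)|\leq C\sup|u|$. Here $C$ depends only on $k$, $\Sigma$ and bounds for $f$ and finitely many of its derivatives.

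\begin{proof}[Proof of Theorem~\ref{thm_main}]
The boundary of $D$ is the union of the faces
\begin{align*}
F_S=\{y\in E_S;g_i(y)>0\text{ for }i\notin S\},\qquad S\neq\emptyset.
\end{align*}
A compact subset of $F_S$ is covered by $O(\epsilon^{-(d-|S|)})$ balls of radius $\epsilon$ centered in it. By Lemma~\ref{lem_volume} and Proposition~\ref{prop_balls}, each has probability $O(\epsilon^{d+\theta_S})$. Since $\delta_S>0$, we obtain $P_t(x,\partial D)=0$.

For $y\in\Delta_d$ and $\epsilon\leq g(y)\wedge\sqrt t$, Lemma~\ref{lem_volume} reads $J_t(y,\epsilon)\asymp\epsilon^dt^{-d/2}H_t(y)$. By differentiation of measures, $P_t(x,\cdot)$ has a density that satisfies the stated bounds almost everywhere.

By It\^o's formula, this locally bounded density solves \eqref{eq_FP} in $(0,\infty)\times\Delta_d$ with $f=a^N+b$. So it has a jointly continuous version, which is smooth if $b$ is. Since $t\mapsto P_t(x,\cdot)$ is weakly continuous, this version is the density for every $t$. Since $H_t$ is continuous in $\Delta_d$, the bounds hold everywhere.
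\end{proof}

\section{Proof of Theorem~\ref{thm_iff}}\label{sec_iff}

\subsection{Regularity}

\begin{proof}[Proof of Assertions (1) and (2)]
The definition of $H_t$ gives $H_t(y)\leq(1\wedge g(y)/\sqrt t)^{\theta_*}$. Choose $S$ with $\theta_S=\theta_*$. Let $y$ tend to a point of $F_S$ with all gaps in $S$ equal to $r$. By Theorem~\ref{thm_main},
\begin{align}\label{eq_ray}
p(y)\asymp r^{\theta_*}\asymp\dist(y,\partial D)^{\theta_*}\qquad(r\downarrow0).
\end{align}
A continuous density on $\R^d$ must equal $p$ in $\Delta_d$ and vanish on $\partial D$. These observations prove (1).

Let $b$ be smooth, and let $y$ range over a bounded subset of $\Delta_d$. Set $\rho=\frac14\min\{g(y),\sqrt t,1\}$, and rescale $(t-\rho^2,t+\rho^2)\times B(y,\rho)$ to the unit cylinder. The rescaled drift $\rho(a^N+b)(y+\rho\,\cdot)$ and its derivatives are bounded uniformly in $y$. The interior estimate therefore gives
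\begin{align}\label{eq_derivative}
|\nabla^jp(y)|\leq C_j\,g(y)^{\theta_*-j}\qquad(j\geq0).
\end{align}
Hence $p\in C^k(\R^d)$ if $k<\theta_*$.

Suppose that $k+\gamma\leq\theta_*$. For $y,y'$ in a bounded set with $g(y)\geq g(y')$ and $g(y)>0$, we use \eqref{eq_derivative} with $j=k+1$ if $|y-y'|\leq g(y)/4$, and with $j=k$ otherwise. In both cases $|\nabla^kp(y)-\nabla^kp(y')|\leq C|y-y'|^\gamma$.

Conversely, if $p\in C^k(\R^d)$, then its derivatives up to order $k$ vanish on $\partial D$, since $p=0$ outside $D$. So, locally, $p=o(\dist(\cdot,\partial D)^k)$. Likewise $p=O(\dist(\cdot,\partial D)^{k+\gamma})$ if $p\in C^{k,\gamma}_{\mathrm{loc}}$. Comparison with \eqref{eq_ray} completes the proof of (2).
\end{proof}

\subsection{Inverse Moments}

\begin{proof}[Proof of Assertion (3)]
Let $q<\delta_*$ and $u_i=1\wedge g_i(y)/\sqrt t$. We have
\begin{align*}
H_t(y)\prod_{i\in N}u_i=\exp\bigg(-\int_0^{\sqrt t}\delta_{S(y,r)}\frac{dr}r\bigg)\leq\Big(\min_{i\in N}u_i\Big)^{\delta_*}.
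\end{align*}
With $\eta=(\delta_*-q)/(d-1)>0$, it follows that $g(y)^{-q}H_t(y)\leq t^{-q/2}\prod_iu_i^{\eta-1}$. In the coordinates $(y_1,g_1,\dots,g_{d-1})/\sqrt t$, we see that
\begin{align*}
\int_{\Delta_d}t^{-d/2}e^{-c|x-y|^2/t}\prod_{i\in N}u_i^{\eta-1}\,dy
\end{align*}
is bounded uniformly in $t$. On $\{g(y)\leq g(x)/2\}$, the distance $|x-y|$ is bounded below, so half of the Gaussian exponent in Theorem~\ref{thm_main} absorbs $t^{-q/2}$. On the complement, $g(y)^{-q}$ is bounded. This proves \eqref{eq_moment}.

Now let $q\geq\delta_S$ for some $S\neq\emptyset$. Consider the set where the gaps in $S$ lie in $[r,2r)$, while $y_1$ and the other gaps lie in $[1,2]$. For small $r$, it contributes at least $cr^{\theta_S+|S|-q}\geq c$ to $\expect[g(X(t))^{-q}]$. Summing over dyadic $r$ gives infinity.
\end{proof}

\subsection{Collisions}

\begin{proof}[Proof of Assertion (4)]
Fix $S\neq\emptyset$ and write $\delta=\delta_S$. Let $F$ be a closed ball of $E_S$, of positive radius, contained in $F_S$. Countably many such balls cover $F_S$. So it suffices to show that $X$ hits $F$ by time $T$ with positive probability if and only if $\delta<2$.

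Let $F^\epsilon$ be the closed $\epsilon$-neighborhood of $F$ in $D$. For $y\in F$ and $\epsilon^2\leq t\leq2T$, Lemma~\ref{lem_volume} gives $J_t(y,\epsilon)\asymp(\epsilon/\sqrt t)^{d+\theta_S}$. We sum Proposition~\ref{prop_balls} over a net of $F$. For $z$ in a fixed compact subset of $D$ and $4\epsilon^2\leq t\leq2T$, this gives
\begin{align}\label{eq_tube}
c\Big(\frac\epsilon{\sqrt t}\Big)^\delta e^{-C\dist(z,F)^2/t}\leq P_t(z,F^\epsilon)\leq C\Big(\frac\epsilon{\sqrt t}\Big)^\delta e^{-c\dist(z,F)^2/t}.
\end{align}
Set $O_\epsilon(z,T)=\epsilon^{-\delta}\int_0^TP_t(z,F^\epsilon)\,dt$. Since $x\notin F$, \eqref{eq_tube} and Lemma~\ref{lem_tail} (for $t\leq4\epsilon^2$) give $c\leq O_\epsilon(x,T)\leq O_\epsilon(x,2T)\leq C$ for small $\epsilon$.

If $\delta\geq2$, then $\inf_{z\in F}O_\epsilon(z,T)\geq c\int_{4\epsilon^2}^Tt^{-\delta/2}\,dt\to\infty$. The strong Markov property gives
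\begin{align*}
O_\epsilon(x,2T)\geq\prob(X\text{ hits }F\text{ by time }T)\inf_{z\in F}O_\epsilon(z,T),
\end{align*}
so the hitting probability is zero.

If $\delta<2$, then $\sup_{z\in F^\epsilon}O_\epsilon(z,T)\leq4\epsilon^{2-\delta}+C\int_0^Tt^{-\delta/2}\,dt\leq C$. The strong Markov property gives $c\leq O_\epsilon(x,T)\leq C\,\prob(X\text{ hits }F^\epsilon\text{ by time }T)$. Letting $\epsilon\downarrow0$ and using continuity of paths, we see that $F$ is hit with positive probability.
\end{proof}

\section{Proof of Theorems~\ref{thm_example} and~\ref{thm_bounds}}\label{sec_exponents}

\subsection{Bounds for the Exponents}

Let $S\neq\emptyset$, and let $\Gamma$ be a symmetric non-negative definite matrix with kernel $E_S$. For $x$ in the interior of $D_S$, set
\begin{align*}
Q(x)=\langle x,\Gamma x\rangle,\qquad
\mathfrak d(x)=\frac{Q(x)\{\tr(\Gamma\Sigma)+2\langle\Gamma x,a^S(x)\rangle\}}{|\sigma^\top\Gamma x|^2}.
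\end{align*}

\begin{lemma}\label{lem_test}
Suppose that $\Gamma=\Pi_S$, or that $\alpha_{i,i+1}>0$ for all $i\in S$. Then $\inf\mathfrak d\leq\delta_S\leq\sup\mathfrak d$.
\end{lemma}
\begin{proof}
Write $\delta=\delta_S$ and $Q_t=Q(X^S(t))$. The function $\psi(x)=|\sigma^\top\Gamma x|^2/Q(x)$ is bounded above and below by positive constants. For $0<\eta<1$, let $\phi(u)=\int_1^u(s+\eta)^{-\delta/2}\,ds$.

In both cases the terms $L_i$ do not contribute to $Q_t$. So It\^o's formula shows that $\phi(Q_t)$ is a martingale plus the time integral of
\begin{align*}
(Q_t+\eta)^{-\delta/2}\,\psi(X^S(t))\Big\{\mathfrak d(X^S(t))-\delta+\frac{\delta\eta}{Q_t+\eta}\Big\}.
\end{align*}
By \eqref{eq_radial}, $\prob(Q_t\leq u)\asymp u^{\delta/2}$ for $u\leq1$ and $1\leq t\leq2$. Therefore, uniformly in these $t$, as $\eta\downarrow0$,
\begin{gather*}
\expect[|\phi(Q_t)|]\leq\expect[Q_t]+\int_0^1s^{-\delta/2}\prob(Q_t\leq s)\,ds\leq C,\\
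\expect[\eta(Q_t+\eta)^{-\delta/2-1}]\leq C,\qquad\expect[(Q_t+\eta)^{-\delta/2}]\to\infty.
\end{gather*}
If $\sup\mathfrak d<\delta$, then $\expect[\phi(Q_2)-\phi(Q_1)]\to-\infty$. If $\inf\mathfrak d>\delta$, it tends to $+\infty$. Both contradict the first bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_bounds}]
For $\Gamma=\Pi_S$, we have
\begin{align*}
\mathfrak d(x)=(2A_S+|\Pi_S\sigma|^2)\,|\Pi_Sx|^2/|\sigma^\top\Pi_Sx|^2.
\end{align*}
Apply Lemma~\ref{lem_test}, and note that $|\Pi_S\sigma|^2\geq\lambda_S^+$.
\end{proof}

\begin{lemma}\label{lem_continuity}
The exponent $\theta_S$ is a continuous function of the invertible matrix $\sigma$.
\end{lemma}
\begin{proof}
Let primes refer to a second matrix $\sigma'$, and use the same $W$ for both systems. It\^o's formula and Lemma~\ref{lem_monotone} give $\expect[|X^S(1)-X'^S(1)|^2]\leq|\sigma-\sigma'|^2$. Hence $\mu_S'(r)\leq\mu_S(2r)+|\sigma-\sigma'|^2/r^2$, and the same holds with $\mu_S$ and $\mu_S'$ interchanged.

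The constants in \eqref{eq_power} are structural, so they are uniform for $\sigma'$ near $\sigma$. It follows that $\limsup_{\sigma'\to\sigma}|\theta_S'-\theta_S|\leq C/|\log r|$ for every $r\leq1/2$. Let $r\downarrow0$.
\end{proof}

\subsection{Non-colliding Systems with Irregular Densities}

The construction is guided by the following picture. If the noise acts mainly along the equilibrium configuration of the particles, they stay near one ray, along which they move like a Bessel process of some dimension $\delta$. This mass is spread over a cone of dimension $d-1$, which suggests a density of order $r^{\delta-(d-1)}$.

\begin{proof}[Proof of Theorem~\ref{thm_example}]
Let $h\in\Delta_d$ be the vector of zeros of the Hermite polynomial of degree $d$, and let $n=\binom d2$. For $\beta>0$ and $\Lambda\geq2$, let $\sigma$ be the positive square root of
\begin{align*}
\Sigma=\beta^{-1}(hh^\top+\Lambda^{-2}I).
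\end{align*}
Since $2A_S=|\cP_S|$, Theorem~\ref{thm_bounds} gives
\begin{align}\label{eq_lower}
\delta_S\geq1+\frac{\beta|\cP_S|}{|\Pi_Sh|^2+\Lambda^{-2}}.
\end{align}
By Lemma~\ref{lem_hermite}, $|\Pi_Nh|^2=|\cP_N|=n$, and there is $\omega>1$ with $|\cP_S|\geq\omega|\Pi_Sh|^2$ for all non-empty $S\neq N$.

Next, we bound $\delta_N$ from above. For $x\in\Delta_d$, write $\Pi_Nx=\xi h+x^\perp$ with $x^\perp\perp h$. We apply Lemma~\ref{lem_test} with
\begin{align*}
\Gamma x=(\xi h+\Lambda x^\perp)/n,\qquad Q(x)=\xi^2+\Lambda|x^\perp|^2/n.
\end{align*}
Let $z_{ij}=(x_j-x_i)/(h_j-h_i)>0$, and let $\Av$ denote the average over $i<j$. Lemma~\ref{lem_hermite}~(1) gives $\xi=\Av z>0$. Since $\mathfrak d$ is homogeneous of degree $0$, we may assume $\xi=1$. Set
\begin{align*}
\mathcal E=\Av(1/z)-1=\Av\big((z-1)^2/z\big)\geq0.
\end{align*}
Then $\langle h,2a^N(x)\rangle=n(1+\mathcal E)$ and $\langle x,2a^N(x)\rangle=n$, so $\langle x^\perp,2a^N(x)\rangle=-n\mathcal E$. Moreover, $\beta\tr(\Gamma\Sigma)\leq1+1/\Lambda$ and $\beta|\sigma^\top\Gamma x|^2\geq\langle h,\Gamma x\rangle^2=1$. Therefore
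\begin{align*}
\mathfrak d(x)\leq Q(x)\big(1+\beta+1/\Lambda-\beta(\Lambda-1)\mathcal E\big)_+.
\end{align*}
Lemma~\ref{lem_hermite}~(3), applied to $x^\perp$, gives
\begin{align*}
Q(x)\leq1+\frac\Lambda2\Av\big((z-1)^2\big)\leq1+\frac{\Lambda\mathcal E}2\max_{i<j}z_{ij}.
\end{align*}
Fix $\beta$. Wherever $\mathfrak d>0$, the number $u=\Lambda\mathcal E$ is bounded uniformly in $\Lambda$, and so $\max z_{ij}=1+O(\Lambda^{-1/2})$. Consequently,
\begin{align}\label{eq_upper}
\limsup_{\Lambda\to\infty}\delta_N\leq\max_{u\geq0}\Big(1+\frac u2\Big)(1+\beta-\beta u)=1+\beta+\frac{(1-\beta)_+^2}{8\beta}.
\end{align}

Since $\delta\geq2$, we can choose $\beta_0<\delta-1$ so close to $\delta-1$ that $1+\omega\beta_0>\delta$ and that the right side of \eqref{eq_upper} at $\beta_0$ is less than $\delta$. Now fix a large $\Lambda$. By \eqref{eq_lower} and \eqref{eq_upper}:
\begin{itemize}
\item $\delta_S>\delta$ for all non-empty $S\neq N$ and all $\beta\geq\beta_0$;
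\item $\delta_N<\delta$ at $\beta=\beta_0$, and $\delta_N>\delta$ at $\beta=\delta$.
\end{itemize}
By Lemma~\ref{lem_continuity}, some $\beta$ in between gives $\delta_N=\delta$. Then $\delta_*=\delta$ and $\theta_*=\theta_N=\delta-(d-1)$. The remaining assertions follow from Theorem~\ref{thm_iff}.
\end{proof}

\appendix
\section{Zeros of Hermite Polynomials}\label{app}

Let $h_1<\dots<h_d$ be the zeros of the Hermite polynomial of degree $d$, which solves $f''-2\xi f'+2df=0$. Assertion (1) below is Stieltjes' classical identity, and (3) comes from a known spectral computation (see \cite{ABC79}).

\begin{lemma}\label{lem_hermite}
\begin{enumerate}
\item We have $h=\sum_{i<j}(e_j-e_i)/(h_j-h_i)$. In particular, $\sum_ih_i=0$ and $|h|^2=\binom d2$.
\item For every non-empty $S\neq N$, we have $|\Pi_Sh|^2<|\cP_S|$.
\item If $u$ is orthogonal to $(1,\dots,1)^\top$ and to $h$, then
\begin{align*}
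\sum_{i<j}\frac{(u_j-u_i)^2}{(h_j-h_i)^2}\geq2|u|^2.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At $h_i$, the differential equation gives $h_i=f''/(2f')=\sum_{j\neq i}(h_i-h_j)^{-1}$.

(2) Split $\{1,\dots,d\}$ into blocks by joining $i$ and $i+1$ for $i\in S$. The vector $u=\Pi_Sh$ is obtained from $h$ by subtracting its mean on each block. By (1),
\begin{align*}
|u|^2=\langle u,h\rangle=\sum_{i<j}\frac{u_j-u_i}{h_j-h_i}.
\end{align*}
Pairs within a block contribute $|\cP_S|$ in total. Consider two blocks $B_1<B_2$. On each block, $u$ is increasing with sum zero. The weight $(h_j-h_i)^{-1}$ is decreasing in $j\in B_2$ and increasing in $i\in B_1$. By Chebyshev's sum inequality, these two blocks contribute a non-positive amount, which is negative if one of them has at least two elements. Such a pair of blocks exists because $\emptyset\neq S\neq N$.

(3) The left side is $\langle u,\Xi u\rangle$ for the symmetric matrix $\Xi$ given by $(\Xi u)_i=\sum_{j\neq i}(u_i-u_j)/(h_i-h_j)^2$. Taylor's formula gives
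\begin{align*}
\frac{h_i^k-h_j^k}{(h_i-h_j)^2}=\frac{kh_i^{k-1}}{h_i-h_j}+R_k(h_i,h_j),
\end{align*}
where $R_k$ is a polynomial of degree at most $k-2$. By (1), $\Xi$ is therefore triangular in the basis $(h_i^k)_{1\leq i\leq d}$, $0\leq k\leq d-1$, with diagonal entries $k$. The eigenvalues $0$ and $1$ belong to $(1,\dots,1)^\top$ and $h$, and all others are at least $2$.
\end{proof}

\end{document}
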